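\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}

\title{Approximability of packing common bases in matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
B\'erczi and Schwarcz proved that the maximum number of disjoint common bases of two matroids cannot be computed efficiently. A natural upper bound can be computed: the largest $k$ for which some set is a disjoint union of $k$ bases in both matroids. We study how far this bound can be from the truth.

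For arbitrary matroids of rank $r$ on $n$ elements, we show that it is correct up to a factor of $2\lceil\sqrt r\rceil$. This gives an $O(\min\{\sqrt r,n^{1/3}\})$-approximation in the independence oracle model, where the standard set packing argument gives $\min\{r,\sqrt n\}$.

Our main result is an exact splitting theorem. Suppose that the matroids are built from matroids of rank at most $\rho$ by direct sums, $2$-sums, duals, minors, truncations, unions and induction through bipartite graphs. If the ground set is a disjoint union of $k_1+\dots+k_p$ bases in both matroids and every $k_i$ is at least a constant $m(\rho)$, then it splits into $p$ parts, the $i$th of which is a disjoint union of $k_i$ bases in both matroids. For $k_i=1$ the existence of such a splitting is NP-complete already when $\rho=3$. It follows that the packing problem has a constant factor approximation in each of these classes.
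\end{abstract}

\section{Introduction} \label{sec:intro}

Packing theorems in combinatorial optimization usually say that an obvious necessary condition is sufficient. K\H{o}nig's theorem on decomposing a regular bipartite graph into perfect matchings \cite{konig} and Edmonds' theorem on disjoint arborescences \cite{edmonds73} are of this kind, and both concern disjoint common bases of two matroids. To state the condition in general, call a set a \emph{$k$-fold basis} of a matroid if it is the union of $k$ disjoint bases. For matroids $M_1$ and $M_2$ on the same ground set, let $\nu$ be the maximum number of disjoint common bases, and let $\kappa$ be the largest $k$ for which they have a common $k$-fold basis. Then $\nu\le\kappa$, and $\kappa$ can be computed by the matroid partition and intersection algorithms \cite{edmonds65,edmonds70}. Davies and McDiarmid \cite{DM} proved that $\nu=\kappa$ for strongly base orderable matroids, in particular for gammoids.

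Equality fails in general. For the graphic matroid of $K_4$ and the partition matroid defined by its three perfect matchings, we have $\kappa=2$ and $\nu=1$. B\'erczi and Schwarcz \cite{BS} showed that the condition cannot be repaired: deciding whether the ground set splits into two common bases takes exponentially many independence queries and includes NP-complete problems. H\"orsch, Kaiser and Kriesell \cite{HKK} and B\'erczi, Cs\'aji and Kir\'aly \cite{BCK} proved NP-completeness for a graphic and a partition matroid. In the construction of \cite{HKK} for two bases, the graphic matroid is just a direct sum of copies of the graphic matroid of $K_4$.

These results leave open whether the necessary condition is approximately sufficient. For covering by common independent sets it is. Aharoni and Berger \cite{AB} proved that a factor of $2$ is enough, and Arndt, Moseley, Pruhs, Swamy and Zlatin \cite{AMPSZ} made this algorithmic. Such theorems do not yield packings, because the sets in the cover need not be bases. Approximate packing theorems are known for particular instances. In the setting of Rota's basis conjecture, where $\kappa$ equals the rank, Geelen and Webb \cite{GW} found $\Omega(\sqrt\kappa)$ disjoint common bases, Buci\'c, Kwan, Pokrovskiy and Sudakov \cite{BKPS} found $(1/2-o(1))\kappa$, and Montgomery and Sauermann \cite{MS} found $(1-o(1))\kappa$. Cornu\'ejols, Liu and Ravi \cite{CLR} proved an approximate form of Woodall's conjecture on dijoins.

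For arbitrary matroids of rank $r$ on $n$ elements, the only guarantee we are aware of is the one valid for any family of $r$-element sets. A maximal packing has at least $\nu/r$ members and $\nu\le n/r$, so the greedy algorithm has ratio $\min\{r,\sqrt n\}$. Our first result improves both exponents.

\begin{restatable}{theorem}{General}\label{thm:general}
Let $M_1$ and $M_2$ be matroids of rank $r\ge1$ on $n$ elements, given by independence oracles. Then at least $\kappa/(2\lceil\sqrt r\rceil)$ disjoint common bases can be found in polynomial time. In particular, the packing problem can be approximated within a factor of $\min\{2\lceil\sqrt r\rceil,(16n)^{1/3}\}$.
\end{restatable}

Our main result removes the dependence on $r$ and $n$ for matroids assembled from small pieces. In Section~\ref{sec:composed} we define the class of \emph{$\rho$-composed} matroids. It contains all gammoids and all matroids of rank at most $\rho$. It is closed under direct sums, $2$-sums, duals, minors, truncations, unions and induction through bipartite graphs. For $\rho=3$ it contains the hard instances of \cite{HKK} mentioned above. Nevertheless, the theorem of Davies and McDiarmid holds in this class without any error, once single bases are replaced by $k$-fold bases for large enough $k$.

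\begin{restatable}{theorem}{Main}\label{thm:main}
For every $\rho\ge1$ there is an integer $m(\rho)=O(\rho^7\log 2\rho)$ with the following property. Let $M_1$ and $M_2$ be $\rho$-composed matroids on $S$, and let $k_1,\dots,k_p\ge m(\rho)$ be integers with sum $k$. Then $S$ has a partition $S_1\cup\dots\cup S_p$ in which each $S_i$ is a common $k_i$-fold basis if and only if $S$ is a common $k$-fold basis.
\end{restatable}

\begin{restatable}{corollary}{Packing}\label{cor:packing}
Any two $\rho$-composed matroids on the same ground set satisfy $\nu\ge\lfloor\kappa/m(\rho)\rfloor$. For fixed $\rho$, the packing problem has a polynomial time $2m(\rho)$-approximation for matroids given by $\rho$-presentations. For $\rho\ge 3$, it has no polynomial time approximation with ratio less than $2$ unless $P=NP$.
\end{restatable}

We do not settle whether $\kappa/\nu$ is bounded by an absolute constant for all matroids. Theorem~\ref{thm:general} is the best bound we can prove in that generality.

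The proof of Theorem~\ref{thm:main} separates the rank inequalities of each small piece into two kinds. Those that are nearly tight have a common adapted basis, and this allows us to replace all of them by degree constraints in a bipartite graph. The others tolerate a small error. We keep this error under control by letting each vertex of the graph play a discrepancy game along an Euler-type walk, so that it does not grow with the size of the instance.

\medskip

Section~\ref{sec:prelim} collects the notation and the classical results we use. Theorem~\ref{thm:general} is proved in Section~\ref{sec:oracle}. Section~\ref{sec:local} proves the splitting theorem for direct sums of matroids of small rank, and Section~\ref{sec:composed} extends it to composed matroids. Open questions are listed in Section~\ref{sec:conclusions}.

\section{Preliminaries} \label{sec:prelim}

We refer to \cite{schrijver} for the basic notions of matroid theory and for the results quoted in this section. The characteristic vector of a set $X$ is $\chi_X$, the support of a vector $x$ is $\supp(x)$, and $x(X)=\sum_{e\in X}x(e)$. Graphs may have parallel edges, and $\delta(v)$ is the set of edges incident to $v$. An \textbf{$a$-factor} is a set of edges containing exactly $a$ edges of $\delta(v)$ for every vertex $v$.

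Let $M$ be a matroid on $S$ with rank function $r_M$ and closure operator $\cl$. A \textbf{flat} is a set $X$ with $\cl(X)=X$. The \textbf{base polytope} of $M$ is
\[
P(M)=\{x\in\mathbb{R}_+^S:\ x(S)=r_M(S),\ x(X)\le r_M(X)\text{ for all }X\subseteq S\}.
\]
It is enough to require the inequalities for flats. When two matroids $M_1$ and $M_2$ on $S$ are given, we write $P=P(M_1)\cap P(M_2)$. For $U\subseteq S$, let $\kappa(U)$ be the largest $k\ge0$ such that $U$ contains a common $k$-fold basis. Whenever $\nu$ or $\kappa$ is used, the matroids are assumed to have positive rank.

\begin{theorem}[Edmonds \cite{edmonds65}] \label{thm:partition}
For a positive integer $k$, every integer vector in $kP(M)$ is the sum of the characteristic vectors of $k$ bases. In particular, $T$ is a $k$-fold basis if and only if $\chi_T\in kP(M)$, and in that case a partition of $T$ into bases can be found in polynomial time.
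\end{theorem}

\begin{theorem}[Edmonds \cite{edmonds70}] \label{thm:intersection}
The polytope $P$ is the convex hull of the characteristic vectors of the common bases. For every positive integer $k$ and every $U\subseteq S$, the polytope $\{x\in kP: x\le\chi_U\}$ has integer vertices.
\end{theorem}

The separation problem for $P(M)$ is solvable in polynomial time with an independence oracle. By the ellipsoid method \cite{GLS}, an optimal vertex for a linear objective can therefore be found in polynomial time in each polytope considered below. We will also need the following exchange property.

\begin{theorem}[Brualdi \cite{brualdi}] \label{thm:brualdi}
For any two bases $B$ and $Z$ of a matroid there is a bijection $\pi:B\to Z$, fixing the elements of $B\cap Z$, such that $Z-\pi(e)+e$ is a basis for every $e\in B$.
\end{theorem}

\section{Approximation in the independence oracle model} \label{sec:oracle}

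We remove common bases one at a time and keep track of $\kappa$. The first lemma bounds the damage caused by removing a set.

\begin{lemma} \label{lem:delete}
Let $z\in tP$ for some $t\ge0$, and suppose that $z\le\chi_U$. Then $\kappa(U-X)\ge\lfloor t-z(X)\rfloor$ for every $X\subseteq S$.
\end{lemma}
\begin{proof}
Let $k=\lfloor t-z(X)\rfloor$. We may assume that $k\ge1$. By Theorem~\ref{thm:intersection}, $z$ is a non-negative combination of common bases with total weight $t$. The bases meeting $X$ have total weight at most $z(X)$. Discarding them and scaling down the other weights gives a vector $x\in kP$ with $x\le\chi_{U-X}$. By Theorem~\ref{thm:intersection}, there is an integer vector with the same properties.
\end{proof}

The next lemma finds a common basis whose removal causes little damage. We first split off a fractional $a$-fold basis that is almost integral, and then choose the basis inside it. Counting the fractional coordinates of a vertex by chains of tight sets is a standard step in iterative rounding, see \cite{LRS}.

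\begin{lemma} \label{lem:remove}
If $\kappa(U)\ge1$, then a common basis $B\subseteq U$ with $\kappa(U-B)\ge\kappa(U)-2\lceil\sqrt r\rceil$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $k=\kappa(U)$ and $a=\lceil\sqrt r\rceil$. If $k\le2a$, then any common basis in $U$ will do. Otherwise, take a common $k$-fold basis $T\subseteq U$ and consider the polytope
\[
Q=\{y\in aP:\ \chi_T-y\in(k-a)P\}.
\]
It contains $(a/k)\chi_T$, so it has a vertex $y$. Let $z=\chi_T-y$. Both $y$ and $z$ are non-negative. Let $F$ be the set of elements on which both are positive.

\begin{claim} \label{cl:fractional}
$|F|\le4r$.
\end{claim}
\begin{proof}
Consider the condition $y\in aP(M_1)$, and call a set $X$ tight if $y(X)=a\,r_{M_1}(X)$. By submodularity, the tight sets are closed under union and intersection. Take a maximal chain $\emptyset=X_0\subset\dots\subset X_q=S$ of tight sets. For any tight set $X$, the set $X_{i-1}\cup(X\cap X_i)$ is tight, and hence equals $X_{i-1}$ or $X_i$. Thus every tight set is a union of some of the differences $X_i-X_{i-1}$. If such a difference meets $F$, then $y(X_i)>y(X_{i-1})$, and so $r_{M_1}(X_i)>r_{M_1}(X_{i-1})$. Hence at most $r$ differences meet $F$.

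The same argument applies to the conditions $y\in aP(M_2)$, $z\in(k-a)P(M_1)$ and $z\in(k-a)P(M_2)$. If $|F|>4r$, then some non-zero vector $d$ supported on $F$ has sum zero on every difference of the four chains. It then has sum zero on every tight set of each of the four kinds, including $S$. Thus $y\pm\varepsilon d\in Q$ for a small $\varepsilon>0$, contradicting the choice of $y$.
\end{proof}

Let $B$ minimize $z(B)$ among the common bases contained in $\supp(y)$. As $y/a$ is a convex combination of such bases, Claim~\ref{cl:fractional} gives
\[
z(B)\le\frac1a\sum_{e\in F}y(e)(1-y(e))\le\frac{|F|}{4a}\le\frac ra\le a.
\]
Lemma~\ref{lem:delete}, applied to $z\in(k-a)P$, yields $\kappa(U-B)\ge k-2a$.
\end{proof}

\General*
\begin{proof}
Let $a=\lceil\sqrt r\rceil$. After $j$ applications of Lemma~\ref{lem:remove}, the remaining set $U$ satisfies $\kappa(U)\ge\kappa-2aj$. Hence the lemma can be applied at least $\lceil\kappa/(2a)\rceil$ times. If $\kappa\ge1$, the approximation ratio is at most $\min\{\kappa,2a\}$. Since $\kappa\le n/r$ and $2a\le4\sqrt r$, the cube of this minimum is at most $\kappa(2a)^2\le16n$.
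\end{proof}

\section{Splitting in the case of small components} \label{sec:local}

Call a matroid \textbf{$\rho$-local} if it is a direct sum of matroids of rank at most $\rho$, which we call its \textbf{components}. Let $m(\rho)$ be the least integer $m\ge3$ with $m\ge450\rho^7\ln m$. Then $m(\rho)=O(\rho^7\log2\rho)$. As $x/\ln x$ is increasing for $x\ge3$, we have
\begin{equation} \label{eq:m}
k\ge450\rho^7\ln k\qquad\text{for every }k\ge m(\rho).
\end{equation}
In this section we prove the following special case of Theorem~\ref{thm:main}.

\begin{restatable}{theorem}{Local}\label{thm:local}
Let $M_1$ and $M_2$ be $\rho$-local matroids whose ground set $S$ is a common $k$-fold basis, and let $k_1,\dots,k_p\ge m(\rho)$ be integers with sum $k$. Then $S$ has a partition $S_1\cup\dots\cup S_p$ in which each $S_i$ is a common $k_i$-fold basis. For fixed $\rho$, it can be found in polynomial time.
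\end{restatable}

We start with a single component. Let $N$ be a matroid whose ground set is a $k$-fold basis. The \textbf{slack} of a flat $X$ is $s(X)=k\,r_N(X)-|X|$. A basis $B$ is \textbf{adapted} to $X$ if $|B\cap X|=r_N(X)$. The next lemma shows that the inequalities of all flats of small slack follow from the equations of one partition matroid. Its proof uses a Helly-type property of adapted bases. Jafari and Kaveh \cite{JK} proved a sharp theorem of this type. We give a short proof of the weaker form that we need.

\begin{lemma} \label{lem:groups}
Let $N$ be a matroid of rank at most $\rho$ whose ground set $T$ is a $k$-fold basis. Then $T$ can be partitioned into $r_N(T)$ \textbf{groups} of size $k$ such that every flat $X$ with $s(X)<k/\rho^2$ is contained in the union of $r_N(X)$ groups.
\end{lemma}
\begin{proof}
Let $B_1,\dots,B_k$ be a partition of $T$ into bases. Call a flat critical if its slack is less than $k/\rho^2$.

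\begin{claim} \label{cl:adapted}
One of $B_1,\dots,B_k$ is adapted to every critical flat.
\end{claim}
\begin{proof}
We first note that if a basis $B$ is adapted to the flats $X$ and $Y$, then
\[
|B\cap X\cap Y|+|B\cap(X\cup Y)|=r_N(X)+r_N(Y)\ge r_N(X\cap Y)+r_N(X\cup Y).
\]
As $B$ is independent, it follows that $B$ is adapted to $X\cap Y$ and to $\cl(X\cup Y)$, and that $B\cap\cl(X\cup Y)=B\cap(X\cup Y)$. Every basis is adapted to $T$ and to $\cl(\emptyset)$.

Suppose that the claim fails. Take a minimal family $X_1,\dots,X_q$ of critical flats such that none of $B_1,\dots,B_k$ is adapted to all of them. Since $s(X)=\sum_{i=1}^k(r_N(X)-|B_i\cap X|)$, fewer than $k/\rho^2$ of these bases fail to be adapted to a given critical flat. Hence $q>\rho^2$. By minimality, for each $j$ one of the bases, say $B^{(j)}$, is adapted to every $X_i$ with $i\neq j$ but not to $X_j$.

Let $B=B^{(q)}$. For each ordered pair $(u,v)$ of elements of $B$, mark one index $i<q$ with $u\in X_i$ and $v\notin X_i$, if there is such an index. At most $\rho(\rho-1)<q-1$ indices are marked, so some $j<q$ is unmarked. For $u\in B\cap X_j$, let $Y_u$ be the intersection of the flats $X_i$ that contain $u$ and have a marked index, with $Y_u=T$ if there are none. For every $v\in B-X_j$ an index was marked for the pair $(u,v)$, and so $v\notin Y_u$. Thus $u\in B\cap Y_u\subseteq B\cap X_j$.

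Let $Y$ be the closure of the union of the flats $Y_u$. By the first paragraph, $B$ is adapted to $Y$ and $B\cap Y=B\cap X_j$. As $B$ is also adapted to $X_j$, we get $Y=\cl(B\cap X_j)=X_j$. However, $B^{(j)}$ is adapted to all flats with a marked index, and hence to $Y$. This contradicts the choice of $B^{(j)}$.
\end{proof}

Let $Z$ be the basis given by Claim~\ref{cl:adapted}, and let $\pi_i:B_i\to Z$ be the bijections given by Theorem~\ref{thm:brualdi}. For $z\in Z$, define the group $G_z=\{\pi_i^{-1}(z):i=1,\dots,k\}$. Let $X$ be a critical flat and let $e\in X\cap G_z$. If $z\notin X$, then $e\notin Z$, and the basis $Z-z+e$ has $r_N(X)+1$ elements in $X$, which is impossible. Hence $X$ is covered by the $r_N(X)$ groups $G_z$ with $z\in Z\cap X$.
\end{proof}

The flats of larger slack will be handled by a game. Two players alternately claim elements of a finite set until none is left. The second player wants every member of a given family to be divided almost evenly. The strategy below is that of Alon, Krivelevich, Spencer and Szab\'o \cite{AKSS}, and we include the proof for completeness.

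\begin{lemma} \label{lem:game}
Let $k,L\ge1$, let $U$ be a set of even size at most $k$, and let $\cF$ be a family of subsets of $U$ with $2|\cF|\le e^L$. The second player can ensure that, in every $X\in\cF$, the numbers of elements claimed by the two players differ by at most $4\sqrt{kL}$ at the end of the game.
\end{lemma}
\begin{proof}
If $L>k/4$, then any strategy works, as the difference is at most $k/2$. Otherwise $\sqrt{k/L}\ge2$, and we can choose $\lambda$ so that $1/\lambda$ is an integer between $\sqrt{k/L}$ and $\frac32\sqrt{k/L}$. Note that $\lambda\le1/2$. Let $n_i(X)$ be the number of elements of $X$ claimed so far by player $i$. For $X\in\cF$, $\sigma\in\{-1,1\}$ and an unclaimed element $u$, define
\[
\varphi_{X,\sigma}=(1-\sigma\lambda)^{n_1(X)}(1+\sigma\lambda)^{n_2(X)},\qquad
\Phi=\sum_{X,\sigma}\varphi_{X,\sigma},\qquad
w(u)=\sum_{X\ni u}\sum_\sigma\sigma\varphi_{X,\sigma}.
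\]
After the opening move, $\Phi=2|\cF|$. The second player always claims an element $u$ minimizing $w$. Let $\mu$ be this minimum. The move changes $\Phi$ by $\lambda\mu$, and it increases each other value $w(v)$ by $\lambda\sum_{X\ni u,v}\sum_\sigma\varphi_{X,\sigma}\ge0$. If the first player claims $v$ next, then $\Phi$ changes by $-\lambda$ times the new value of $w(v)$, that is, by at most $-\lambda\mu$. Hence $\Phi\le e^L$ just before the last move of the game.

Fix $X\in\cF$, and let $d=|n_1(X)-n_2(X)|$ at that moment. Since $n_1(X),n_2(X)\le k/2$, one of the two terms belonging to $X$ shows that $(1+\lambda)^d(1-\lambda^2)^{k/2}\le e^L$. For $\lambda\le1/2$ we have $\ln(1+\lambda)\ge\frac34\lambda$ and $-\ln(1-\lambda^2)\le\frac43\lambda^2$. Therefore
\[
d\le\frac43\left(\frac L\lambda+\frac23k\lambda\right)\le\frac43\left(\frac32+\frac23\right)\sqrt{kL}<3\sqrt{kL}.
\]
The last move changes the difference by at most $1\le\sqrt{kL}$.
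\end{proof}

The games at different vertices of a bipartite graph can be played against each other. This gives a version of K\H{o}nig's theorem with additional balance conditions, whose error does not depend on the number of vertices.

\begin{lemma} \label{lem:factor}
Let $H$ be a $k$-regular bipartite graph and let $L\ge1$. For each vertex $v$, let $\cF_v$ be a family of subsets of $\delta(v)$ with $2|\cF_v|\le e^L$. Then, for every integer $0\le a\le k$, there is an $a$-factor $A$ such that
\[
\Bigl|\,|A\cap X|-\frac ak|X|\,\Bigr|\le5\sqrt{kL}\qquad\text{for every vertex }v\text{ and every }X\in\cF_v.
\]
\end{lemma}
\begin{proof}
Let $V_1$ and $V_2$ be the vertex classes of $H$.

\begin{claim} \label{cl:walk}
Let $H'$ be a subgraph of $H$ in which all degrees are even. Its edges can be colored red and blue so that every vertex has equally many edges of the two colors, and the numbers of red and blue edges in each $X\in\cF_v$ differ by at most $4\sqrt{kL}$.
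\end{claim}
\begin{proof}
Each vertex $v$ acts as the second player in its own game on its edges in $H'$. It follows the strategy of Lemma~\ref{lem:game} for the traces of the members of $\cF_v$. In a game at a vertex of $V_1$, the first player's edges are blue and the answers are red. At a vertex of $V_2$, the first player's edges are red and the answers are blue. We supply the moves of the first players so that each edge gets the same color at its two ends.

Take an edge $e_0=u_0v_0$, with $u_0\in V_1$, that has not been played at either end. Play it as the first player's move at $u_0$. From then on, whenever a vertex answers with an edge, play that edge as the first player's move at its other end. Stop when $v_0$ answers with $e_0$.

A vertex can always answer, because its degree is even and an odd number of its edges have been played. At the moment when it has to answer, $e_0$ is the only edge played at exactly one end. So the answer is either $e_0$ played at $v_0$, or an edge that is still available at its other end. The walk can thus be continued until it stops, and it must stop because the graph is finite. The edge $e_0$ is then blue at both ends. Every other edge of the walk also has the same color at both ends, and it is the first player's turn in every unfinished game. We repeat this until all edges have been played.
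\end{proof}

We now round one binary digit at a time, as in \cite{LSV}. Choose $q$ with $2^q\ge k$, and decompose $H$ into $k$ perfect matchings \cite{konig}. Give each matching the weight $2^{-q}\lfloor2^qa/k\rfloor$ or $2^{-q}\lceil2^qa/k\rceil$ so that the weights add up to $a$. Let $x_q$ assign to each edge the weight of its matching. Then $x_q(\delta(v))=a$, and $|x_q(X)-\frac ak|X||\le1\le\sqrt{kL}$ for all $X\subseteq\delta(v)$.

Suppose that $j\ge1$, the entries of $x_j$ are multiples of $2^{-j}$ in $[0,1]$, and $x_j(\delta(v))=a$ for all $v$. The edges $e$ for which $2^jx_j(e)$ is odd form a subgraph with even degrees. Color it by Claim~\ref{cl:walk}, add $2^{-j}$ on the red edges and subtract $2^{-j}$ on the blue ones. The resulting vector $x_{j-1}$ has the same properties with $j-1$ in place of $j$, and $|x_{j-1}(X)-x_j(X)|\le2^{-j}\cdot4\sqrt{kL}$ for all $X\in\cF_v$. Finally, $x_0$ is the characteristic vector of an $a$-factor. Adding up the errors gives the stated bound.
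\end{proof}

\Local*
\begin{proof}
The main step is a split into two parts of comparable size.

\begin{claim} \label{cl:split}
If $k\ge m(\rho)$ and $a$ is an integer with $k/3\le a\le2k/3$, then there is a common $a$-fold basis $A$ such that $S-A$ is a common $(k-a)$-fold basis.
\end{claim}
\begin{proof}
The ground set of each component of $M_1$ or $M_2$ is a $k$-fold basis of that component. Partition it into groups by Lemma~\ref{lem:groups}. Let $H$ be the bipartite graph whose vertices are the groups of $M_1$ and the groups of $M_2$, and in which each element of $S$ is an edge joining the two groups that contain it. Then $H$ is $k$-regular.

For a group $G$ of a component $N$, let $\cF_G$ consist of the sets $X\cap G$, where $X$ is a flat of $N$. Every flat is spanned by at most $\rho$ of the at most $k\rho$ elements of $N$. Hence $|\cF_G|\le\sum_{i\le\rho}\binom{k\rho}{i}\le(ek)^\rho$, and we can take $L=2\rho\ln k$. Let $A$ be the $a$-factor given by Lemma~\ref{lem:factor}.

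Consider a component $N$ with ground set $T$. As $A$ has exactly $a$ elements in each group, $|A\cap T|=a\,r_N(T)$. Let $X$ be a flat of $N$. If $s(X)<k/\rho^2$, then $X$ is covered by $r_N(X)$ groups, and so $|A\cap X|\le a\,r_N(X)$. If $s(X)\ge k/\rho^2$, then summing over the at most $\rho$ groups of $N$ gives
\[
|A\cap X|\le\frac ak|X|+5\rho\sqrt{kL}
=a\,r_N(X)-\frac ak s(X)+5\rho\sqrt{kL}
\le a\,r_N(X)-\frac{k}{3\rho^2}+5\rho\sqrt{2k\rho\ln k}.
\]
By \eqref{eq:m}, the right-hand side is at most $a\,r_N(X)$. Theorem~\ref{thm:partition} shows that $A\cap T$ is an $a$-fold basis of $N$. This holds for every component of both matroids, so $A$ is a common $a$-fold basis.

The complement $S-A$ is a $(k-a)$-factor with the same error bound, and $k-a\ge k/3$. Hence the same argument applies to it.
\end{proof}

A disjoint union of a common $a$-fold basis and a common $b$-fold basis is a common $(a+b)$-fold basis. We may therefore subdivide the numbers $k_i$ and assume that $m(\rho)\le k_i<2m(\rho)$ for all $i$. We use induction on $p$, the case $p=1$ being trivial.

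If $p\ge2$, then every $k_i$ is less than $2k/3$. Some of the numbers have a sum $a$ between $k/3$ and $2k/3$. Indeed, take a single one if it is at least $k/3$, and otherwise add them one at a time until the sum reaches $k/3$. Apply Claim~\ref{cl:split} with this $a$. The restrictions of the matroids to $A$ and to $S-A$ are $\rho$-local and have the same rank as before, so the induction hypothesis applies to both parts.

For fixed $\rho$, the flats of all components can be listed in polynomial time. The basis in Claim~\ref{cl:adapted} is found by trying $B_1,\dots,B_k$, and the bijections $\pi_i$ are found by bipartite matching. The strategy in Lemma~\ref{lem:game} is explicit and uses rational numbers of polynomial size. Thus the whole construction takes polynomial time.
\end{proof}

\section{Splitting in a wider class: composed matroids} \label{sec:composed}

Let $N$ be a matroid on the disjoint union $S\cup W$, and let $N'$ be a matroid on $W$. Define
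\[
N\circ N'=\{B\subseteq S:\ B\cup Y\text{ is a basis of }N\text{ for some basis }Y\text{ of }N'\}.
\]
We write $M=N\circ N'$ if this is the family of bases of the matroid $M$. If in addition $N$ and $N'$ are $\rho$-local, then $(N,N')$ is a \textbf{$\rho$-presentation} of $M$. A matroid is \textbf{$\rho$-composed} if it has a $\rho$-presentation. Taking $W=\emptyset$ shows that $\rho$-local matroids are $\rho$-composed. In algorithms, a presentation is given by independence oracles for $N$ and $N'$.

A composed matroid may be connected and have large rank. The class is closed under the standard constructions, much like the complete classes of Ingleton \cite{ingleton}. Recall that a bipartite graph $G=(S,T;E)$ and a matroid $M$ on $T$ \textbf{induce} a matroid $M_G$ on $S$, whose independent sets are those that can be matched into an independent set of $M$.

\begin{lemma} \label{lem:closure}
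For every $\rho\ge1$, the class of $\rho$-composed matroids contains all gammoids. It is closed under direct sums, $2$-sums, duals, minors, truncations, unions and induction through bipartite graphs.
\end{lemma}
\begin{proof}
Direct sums of presentations are presentations. Next, suppose that $M=M_a\circ M_b$, where $M_a$ and $M_b$ have $\rho$-presentations $(N_a,N_a')$ and $(N_b,N_b')$ with disjoint sets of auxiliary elements. Then $(N_a\oplus N_b',\,N_a'\oplus N_b)$ is a $\rho$-presentation of $M$. It is thus enough to express the other operations by $\oplus$ and $\circ$. Let $U(X)$ denote the uniform matroid of rank one on $X$.

If $M'$ is a copy of $M$ on new elements $e'$, then $M^*=\bigl(\bigoplus_eU(\{e,e'\})\bigr)\circ M'$. Deleting an element $e$ that is not a coloop gives $M\circ N'$, where $N'$ is a single loop $e$. Contracting an element that is not a loop gives $M\circ U(\{e\})$. These two operations produce all minors. The $2$-sum of $M_a$ and $M_b$ with basepoints $p_a$ and $p_b$ is $(M_a\oplus M_b)\circ U(\{p_a,p_b\})$.

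Consider now $M_G$ for $G=(S,T;E)$. If its rank is smaller than that of $M$ by $d$, add $d$ new vertices to $S$ and join them to all of $T$. Contracting the new vertices in the new induced matroid gives $M_G$. Hence we may assume that the two ranks are equal. Let $M_E$ be the matroid on $E$ obtained from $M$ by replacing each $t\in T$ with the parallel elements $\delta(t)$. Then
\[
M_E=\Bigl(\bigoplus_{t\in T}U(\delta(t)+t)\Bigr)\circ M^*
\qquad\text{and}\qquad
(M_G)^*=\Bigl(\bigoplus_{s\in S}U(\delta(s)+s)\Bigr)\circ M_E.
\]
This proves closure under induction. A union of matroids is induced from their direct sum. Transversal matroids, including the uniform ones, are induced from free matroids, and gammoids are their minors. Finally, a truncation of $M$ is the dual of the union of $M^*$ and a uniform matroid.
\end{proof}

We prove the splitting theorem for arbitrary integer vectors, since multiplicities arise on the auxiliary elements in any case.

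\begin{theorem} \label{thm:vector}
Let $M_1$ and $M_2$ be $\rho$-composed matroids on $S$, and let $k_1,\dots,k_p\ge m(\rho)$ be integers with sum $k$. Then every integer vector $c\in kP$ can be written as $c=c^1+\dots+c^p$, where $c^i$ is an integer vector in $k_iP$.
\end{theorem}
\begin{proof}
For $j=1,2$, let $(N_j,N_j')$ be a $\rho$-presentation of $M_j$ with auxiliary set $W_j$, where $W_1\cap W_2=\emptyset$. The matroids
\[
\hat M_1=N_1\oplus N_2'\qquad\text{and}\qquad\hat M_2=N_2\oplus N_1'
\]
on $S\cup W_1\cup W_2$ are $\rho$-local. Let $\hat P=P(\hat M_1)\cap P(\hat M_2)$. If $\hat B$ is a common basis of these matroids, then $\hat B\cap(S\cup W_j)$ is a basis of $N_j$ and $\hat B\cap W_j$ is a basis of $N_j'$ for $j=1,2$. Hence $\hat B\cap S$ is a common basis of $M_1$ and $M_2$. By Theorem~\ref{thm:intersection}, the restriction of any point of $\hat P$ to $S$ lies in $P$.

By Theorem~\ref{thm:partition}, $c$ is a sum of $k$ bases of $M_j$. Extend each of them to a basis of $N_j$ by a basis of $N_j'$, and let $w_j\in\mathbb{Z}^{W_j}$ be the sum of the characteristic vectors of these $k$ bases of $N_j'$. Then $\hat c=(c,w_1,w_2)$ is a sum of $k$ bases of $\hat M_1$, and also a sum of $k$ bases of $\hat M_2$.

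In both matroids, replace each element $e$ with $\hat c(e)$ parallel copies, deleting it if $\hat c(e)=0$. The resulting matroids are $\rho$-local, their rank is unchanged, and their ground set is a common $k$-fold basis. Apply Theorem~\ref{thm:local} to them. Counting the copies of each element in the $i$th part gives an integer vector $\hat c^{\,i}\in k_i\hat P$, and these vectors add up to $\hat c$. Their restrictions to $S$ are the required vectors $c^i$.
\end{proof}

\Main*
\begin{proof}
Necessity is clear. For sufficiency, apply Theorem~\ref{thm:vector} to $c=\chi_S$. The vectors $c^i$ are the characteristic vectors of the classes of a partition of $S$. By Theorem~\ref{thm:partition}, the $i$th class is a common $k_i$-fold basis.
\end{proof}

\Packing*
\begin{proof}
Let $p=\lfloor\kappa/m(\rho)\rfloor$. If $p\ge1$, write $\kappa$ as a sum of $p$ integers, each at least $m(\rho)$, and apply Theorem~\ref{thm:vector} to the characteristic vector of a common $\kappa$-fold basis. The resulting vectors have disjoint supports. Each support contains a common basis by Theorem~\ref{thm:intersection}.

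All multiplicities in the proof of Theorem~\ref{thm:vector} are at most $\kappa\le|S|$, so the construction takes polynomial time for fixed $\rho$. Whenever $\kappa\ge1$, we obtain $\max\{1,p\}\ge\kappa/(2m(\rho))$ disjoint common bases.

An algorithm with ratio less than $2$ would decide whether two disjoint common bases exist. By the reduction in \cite{HKK}, this is NP-hard when one matroid is a direct sum of copies of the graphic matroid of $K_4$ and the other is a direct sum of matroids of rank one. Both are $3$-local.
\end{proof}

A polytope $Q$ has the \textbf{integer decomposition property} if, for every positive integer $p$, each integer vector in $pQ$ is a sum of $p$ integer vectors of $Q$. A lattice polytope of dimension $d\ge2$ acquires this property after dilation by any integer factor of at least $d-1$, see \cite{BGT}. Taking all $k_i$ equal in Theorem~\ref{thm:vector} gives a factor that does not depend on the dimension.

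\begin{corollary}
If $P$ is the common base polytope of two $\rho$-composed matroids, then $mP$ has the integer decomposition property for every integer $m\ge m(\rho)$.
\end{corollary}

\section{Conclusions} \label{sec:conclusions}

We have shown that the natural upper bound on the number of disjoint common bases is correct up to a factor of $O(\sqrt r)$ for all matroids. For matroids composed of pieces of bounded rank it is correct up to a constant factor. In that case the obstructions responsible for hardness disappear entirely when each part is allowed to be a union of sufficiently many bases.

The main open question is whether $\kappa/\nu$ is bounded by an absolute constant. We know of no pair of matroids with $\nu<\kappa-1$. The walk in Claim~\ref{cl:walk} shows that a positive answer would follow from a statement about a single matroid. Suppose that two players alternately claim the elements of a $2k$-fold basis. If $k$ is larger than some absolute constant, can the second player ensure that both end up with a $k$-fold basis? Our argument depends on the rank both in Claim~\ref{cl:adapted} and in the count of flats. It would also be interesting to decide whether the conclusion of Theorem~\ref{thm:main} holds for arbitrary matroids whenever all $k_i$ are at least $2$.

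\end{document}
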